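\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}

\title[Generic momentum escape in $C^2$ and beyond]
{Generic Momentum Escape for Twist Maps in the $C^2$ Topology and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symplectic twist maps, generic potentials, momentum escape,
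pinning, local minimizers}

\begin{document}
\begin{abstract}
We show that, for an exact symplectic twist map of $\T^d\times\R^d$,
a $C^2$-generic potential perturbation has an orbit whose momentum tends
to infinity. The dimension is arbitrary, and the generating function
needs only to be $C^2$ with uniform twist.
If its Hessian is bounded and uniformly continuous, then for a
$C^2$-open dense set of smooth potentials every slowly varying momentum
sequence is followed by an orbit. In particular, all small linear drifts
occur. Both results hold in $C^{2,\alpha}$ for every $\alpha<1/2$ if the
generating function has two more derivatives, bounded in the case of
the second result.
Du proved generic linear drift in $C^{1,\alpha}$ and showed that it can
fail in $C^2$ when the Hessian is merely bounded.
\end{abstract}
\maketitle

\section{Introduction}

Du~\cite{Du} recently proved that a $C^{1,\alpha}$-generic potential
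makes the momentum of some orbits of a twist map grow linearly.
His potentials have large second derivatives, so the perturbed map is
not $C^1$-close to the original one. He also found generating
functions for which the $C^2$ version of his theorem is false.

We show that this failure requires a Hessian that is not uniformly
continuous. With uniform continuity, linear momentum escape is open and
dense in the $C^2$ topology. With bounded third and fourth derivatives,
it is open and dense in $C^{2,\alpha}$ for all $\alpha<1/2$.
If no rate is requested, nothing has to be assumed at infinity:
escape is residual in $C^2(\T^d)$ for every twist map.

These are finite regularity forms of Mather's escape
conjecture~\cite[Section~13]{Mather93} for twist maps.
Section~\ref{sec:mather} says what remains open.

\subsection{Setting and generic linear momentum escape}

Let $d\geq1$ and $\T^d=\R^d/\Z^d$. On $\R^d$, the Euclidean norm is
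$|\cdot|$ and the maximum norm is $|\cdot|_\infty$.
By a \emph{generating function} we mean a function
$S\in C^2(\R^d\times\R^d)$ such that, for some $\lambda>0$,
\begin{equation}\label{eq:twist}
 S(x+k,y+k)=S(x,y),\qquad
 \xi^{\mathsf T}D_{12}S(x,y)\xi\leq-\lambda|\xi|^2
\end{equation}
for all $x,y,\xi\in\R^d$ and $k\in\Z^d$.
Given $V\in C^2(\T^d)$, put $S_V(x,y)=S(x,y)-V(x)$. The relations
\[
 p=-D_1S_V(x,y),\qquad p'=D_2S_V(x,y)
\]
determine an exact symplectic diffeomorphism $F_V:(x,p)\mapsto(y,p')$
of $\T^d\times\R^d$; see~\cite[Section~2.1]{Du}.
An orbit $(x_n,p_n)_{n\in\Z}$ has \emph{linear momentum drift} $p^*$ if
$p_n-np^*$ is bounded.

In addition to~\eqref{eq:twist}, Du assumes that
\begin{equation}\label{eq:upper}
 D_{11}S\leq KI,\qquad D_{22}S\leq KI.
\end{equation}
He proves that the smooth potentials realizing a ball of drifts contain
a $C^{1,\alpha}$-open dense set for each $\alpha<1$, and that the ball
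survives $C^0$-small changes of the
potential~\cite[Theorem~1.2 and Corollary~1.3]{Du}.

For $0<\gamma\leq1$, let $C_b^\gamma$ denote the bounded functions with
finite $\gamma$-H\"older seminorm. For $1<\gamma\leq2$, it denotes the
bounded functions with derivative in $C_b^{\gamma-1}$.
For $0<R\leq\infty$, put $\Delta_R=\{(x,y):|y-x|\leq R\}$.

\begin{definition*}
A generating function $S$ is \emph{$0$-regular} on $\Delta_R$ if $D^2S$
is uniformly continuous there. For $0<\alpha<1/2$, it is
\emph{$\alpha$-regular} on $\Delta_R$ if $D^2S\in C_b^\gamma(\Delta_R)$
for some $\gamma\in(0,2]$ with
\[
 \alpha<\frac{\gamma}{\gamma+2}.
\]
We call $S$ \emph{uniformly $\alpha$-regular} if the condition holds for
$R=\infty$, and \emph{locally $\alpha$-regular} if it holds for all
$R<\infty$.
\end{definition*}

If the derivatives of $S$ of orders two, three and four are bounded,
then $S$ is uniformly $\alpha$-regular for all $\alpha<1/2$.
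The basic example is $\frac12|y-x|^2$.
We use the convention $C^{2,0}=C^2$.

\begin{theorem}\label{thm:linear}
Let $0\leq\alpha<1/2$, and let $S$ be a uniformly $\alpha$-regular
generating function satisfying~\eqref{eq:upper}.
Given $U\in C^\infty(\T^d)$ and $\varepsilon>0$, there are
$V\in C^\infty(\T^d)$ and $\delta,r>0$ such that
\[
 \|V-U\|_{C^{2,\alpha}}<\varepsilon
\]
and the following holds. If $E\in C^2(\T^d)$ satisfies
$\|E\|_\infty<\delta$, and $(c_n)_{n\in\Z}$ is any sequence in $\R^d$ with
$|c_{n+1}-c_n|\leq r$, then $F_{V+E}$ has an orbit with
\begin{equation}\label{eq:tube}
 |p_n-c_n|_\infty\leq\frac K2\qquad(n\in\Z).
\end{equation}
\end{theorem}

The choice $c_n=np^*$ gives linear drift.

\begin{corollary}\label{cor:open}
For $\alpha$ and $S$ as in Theorem~\ref{thm:linear}, there is a
$C^{2,\alpha}$-open dense set of potentials $V\in C^\infty(\T^d)$ for
which every sufficiently small $p^*\in\R^d$ is the linear momentum drift
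of an orbit of $F_V$.
\end{corollary}

Apart from the topology, Theorem~\ref{thm:linear} differs
from~\cite[Theorem~1.2]{Du} in two conclusions. The momentum can follow
any slow path. Also, the error $K/2$ is independent of $U$ and $\lambda$,
whereas the bound in~\cite{Du} is
$2\sqrt d\,(K+\|D^2U\|_\infty)^2/\lambda$.
The one extra hypothesis is uniform regularity. It cannot be omitted,
by~\cite[Theorem~1.4]{Du}.

For $d=1$, Takens~\cite{Takens} removed the invariant circles of an
integrable twist map by a $C^1$-small perturbation.
Herman~\cite{Herman83} did so with potentials small in
$C^{3-\epsilon}$; see Wang~\cite{Wang} for Lagrangian tori in higher
dimensions. These constructions start from an integrable map, so they do
not give density. In dimension one, Mather~\cite{Mather91} turns the
absence of invariant circles into connecting orbits. The variational
mechanisms available in higher dimensions~\cite{Mather93,Bernard} need
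more information than the absence of invariant tori.

\subsection{Generic escape for every twist map}

Let $\cP_\alpha$ be the closure of $C^\infty(\T^d)$ in
$C^{2,\alpha}(\T^d)$. It is a Banach space, and $\cP_0=C^2(\T^d)$.
By periodicity, every generating function is locally $0$-regular.
Every $C^4$ generating function is locally $\alpha$-regular for all
$\alpha<1/2$.

\begin{theorem}\label{thm:escape}
Let $0\leq\alpha<1/2$, and let $S$ be a locally $\alpha$-regular
generating function. For all $V$ in a dense $G_\delta$ subset of
$\cP_\alpha$:
\begin{enumerate}
\item[(a)] $F_V$ has an orbit with $|p_n|\to\infty$ as $n\to\pm\infty$;
\item[(b)] if $D_{22}S\leq KI$, there is a nonincreasing function
$r:[0,\infty)\to(0,1]$ such that, for every sequence with
$|c_{n+1}-c_n|\leq r(|c_n|)$, some orbit of $F_V$
satisfies~\eqref{eq:tube}.
\end{enumerate}
In particular, \textup{(a)} holds for every generating function and a
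generic $V\in C^2(\T^d)$.
\end{theorem}

The theorem covers the example of~\cite[Theorem~1.5]{Du}, in which all
orbits are bounded for all \emph{smooth} potentials in a $C^2$ ball.
The two statements are compatible because $C^\infty(\T)$ is meager in
$C^2(\T)$.

Du, Su and Thieullen~\cite[Theorem~1.3]{DST} proved that the Aubry set
of a twist map is a hyperbolic periodic orbit for a $C^2$-open dense set
of potentials. Their set depends on the cohomology class, while an
escaping orbit has to pass a continuum of classes.
Arnaud, Bonatti and Crovisier~\cite{ABC} proved $C^1$-generic
transitivity for symplectic diffeomorphisms of compact connected
manifolds. Their perturbations are local in phase space, which is
impossible for a potential.

\subsection{Limits on the topology}

The case $\alpha=0$ of Corollary~\ref{cor:open} is sharp in the H\"older
scale.

\begin{theorem}\label{thm:sharp}
For each $d\geq1$ there is a smooth generating function $S$ with bounded
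and uniformly continuous Hessian that has the following property.
For every $0<\alpha<1$, if a smooth potential $V$ is small enough in
$C^{2,\alpha}$, then no orbit of $F_V$ has nonzero linear momentum drift.
\end{theorem}

The example is a small modification of the one
in~\cite[Section~5]{Du}.
There is also an obstruction for the most regular generating functions.
For $d=1$ and $S=\frac12(y-x)^2$, Herman's invariant curve
theorem~\cite[Chapter~V]{Herman86} bounds all orbits when $V$ is small in
$C^4$. Thus no statement valid in all dimensions can reach $C^4$.

\subsection{What remains of Mather's conjecture}\label{sec:mather}

Mather's conjecture predicts escape for $C^\infty$-generic potentials,
for time-periodic convex Lagrangians on compact manifolds of dimension at
least two. Its counterpart for twist maps would be
Theorem~\ref{thm:escape}(a) in the $C^\infty$ topology, for smooth $S$
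and $d\geq2$. We do not prove this, and our results do not treat flows.
We also do not know whether the exponent $1/2$ can be increased.
The theorems on generic Arnold diffusion, such as~\cite{KZ} and the
recent preprint~\cite{Gulkanov}, use much finer topologies. They concern
nearly integrable systems and bounded ranges of momentum.

\subsection{Plan of the proofs}

In~\cite{Du}, the potential is so concave on thin strips that no
minimizer enters them. In general a $C^2$-small potential cannot do this.
We keep Du's shape of potential, but make the concavity weak and repeat
the strips with a short period. The concavity has order $1/L$ and the
compensating convexity has order $1/L^2$, as in the one-dimensional
criteria of Herman~\cite{Herman83} and Mather~\cite{Mather84}.
A second variation argument, in the spirit of converse KAM
theory~\cite{MMS}, then gives a property that we call \emph{pinning}.
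In a continuous family of stable orbit segments, the middle cannot move
by a given small distance unless some point moves ten times as far.
This is a single-scale relative of Kato's continuum-wise
expansivity~\cite{Kato}.

Pinning places no direct restriction on the homology of the minimizing
sets, so we do not use the mechanism of~\cite{Mather93}.
Instead we add to the action a friction term, which charges for moving a
configuration only where it is not nearly minimizing. Pinning makes the
sum coercive. Near a minimizer of the sum the friction vanishes, so the
minimizer gives an orbit. This can be viewed as Ekeland's
principle~\cite{Ekeland} for a degenerate metric.

The lemmas are collected in Section~\ref{sec:prelim}. The three theorems
are proved in Sections~\ref{sec:linear}--\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

In this section $T$ denotes a generating function with twist constant
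$\lambda$. The lifted orbits of its map are the sequences $(y_n,p_n)$ with
\begin{equation}\label{eq:EL}
 D_2T(y_{n-1},y_n)+D_1T(y_n,y_{n+1})=0,\qquad p_n=D_2T(y_{n-1},y_n).
\end{equation}

\subsection{Optimal pairs and prescribed momenta}

Integrating the twist inequality along a segment gives
\begin{equation}\label{eq:monotone}
 \begin{aligned}
 \bigl(D_1T(x,y)-D_1T(x,y')\bigr)\cdot(y'-y)&\geq\lambda|y'-y|^2,\\
 \bigl(D_2T(x,y)-D_2T(x',y)\bigr)\cdot(x'-x)&\geq\lambda|x'-x|^2.
 \end{aligned}
\end{equation}
Both $T$ and $D_2T$ are bounded on the diagonal. Taking $x'=y$ and
integrating once more, we obtain
\begin{equation}\label{eq:growth}
 D_2T(x,x+v)\cdot v\geq\lambda|v|^2-C|v|,\qquad
 T(x,x+v)\geq\frac\lambda2|v|^2-C(1+|v|).
\end{equation}
For $c\in\R^d$, define
\[
 T_c(x,y)=\min_{k\in\Z^d}\bigl(T(x,y+k)-c\cdot k\bigr).
\]
By~\eqref{eq:growth}, locally only finitely many $k$ are needed, so $T_c$
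is continuous. The function $T_c(x,y)-c\cdot(y-x)$ is periodic in $x$ and
in $y$ separately. We call $(x,y)$ \emph{$c$-optimal} if $k=0$ attains the
minimum, that is,
\begin{equation}\label{eq:optimal}
 T(x,y+k)-T(x,y)\geq c\cdot k\qquad(k\in\Z^d).
\end{equation}
This condition is unchanged by diagonal integer translations and by
adding a potential to $T$.

\begin{lemma}\label{lem:optimal}
Consider a family of triples $(x,y,c)$ with $(x,y)$ $c$-optimal.
\begin{enumerate}
\item[(a)] If one of $c$, $y-x$ and $D_2T(x,y)$ is bounded on the family,
then all three are.
\item[(b)] If $D_{22}T\leq KI$, then $|D_2T(x,y)-c|_\infty\leq K/2$.
If $D_{11}T\leq KI$, then $|D_1T(x,y)+c|_\infty\leq K/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=y-x$. Suppose that $c$ is bounded, and take $k$
in~\eqref{eq:optimal} with $v+k\in[0,1]^d$. Then $T(x,y)-c\cdot v$ is
bounded above, and~\eqref{eq:growth} bounds $v$.
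If $v$ is bounded, the choices $k=\pm e_i$ bound $c$, and periodicity
bounds $D_2T$. If $D_2T$ is bounded, \eqref{eq:growth} bounds $v$.

For (b), Taylor's formula and~\eqref{eq:optimal} give
$c\cdot k\leq D_2T(x,y)\cdot k+K/2$ for $k=\pm e_i$.
The second assertion follows in the same way from $T(x,y+k)=T(x-k,y)$.
\end{proof}

Fix a sequence $(c_n)_{n\in\Z}$ in $\R^d$. An orbit \emph{follows}
$(c_n)$ if $(y_{n-1},y_n)$ is $c_n$-optimal for all $n$.
A \emph{configuration} is any sequence $x=(x_n)_{n\in\Z}$ in $\R^d$, and
its indices are called \emph{sites}. An \emph{optimal lift} of $x$ is a
sequence $y_n\in x_n+\Z^d$ such that each $(y_{n-1},y_n)$ is
$c_n$-optimal. Such a lift exists, with any prescribed $y_0\in x_0+\Z^d$.
Since $T_c\leq T$ with equality at $c$-optimal pairs, it satisfies
\begin{equation}\label{eq:support}
 \begin{aligned}
 &T_{c_n}(x_{n-1}+\xi_{n-1},x_n+\xi_n)-T_{c_n}(x_{n-1},x_n)\\
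 &\qquad\leq T(y_{n-1}+\xi_{n-1},y_n+\xi_n)-T(y_{n-1},y_n)
 \end{aligned}
\end{equation}
for all $\xi_{n-1},\xi_n\in\R^d$.

Let $\cX_N$ be the space of configurations that vanish for $|n|>N$, and
put
\[
 \cA_N(x)=\sum_{n=-N}^{N+1}T_{c_n}(x_{n-1},x_n)\qquad(x\in\cX_N).
\]
Periodicity and summation by parts give
\begin{equation}\label{eq:work}
 \cA_N(x)\geq-C_N-\sum_{|n|\leq N}|c_{n+1}-c_n|\,|x_n|.
\end{equation}
Here and below, $C_N$ denotes constants that may depend on $N$ and on all
the fixed data, but not on configurations or paths.

\begin{lemma}\label{lem:limit}
Let $x^N\in\cX_N$ for $N\geq1$. Assume that for each $n\in\Z$, each
$\zeta>0$ and all large $N$,
\[
 \cA_N(x^N+\xi)\geq\cA_N(x^N)-\zeta|\xi_n|
\]
whenever $\xi$ is supported at $n$ and small enough, depending on $N$.
Then some orbit follows $(c_n)$.
\end{lemma}

\begin{proof}
Take optimal lifts $y^N$ with $y_0^N\in[0,1]^d$. By~\eqref{eq:support},
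\[
 D_2T(y^N_{n-1},y^N_n)+D_1T(y^N_n,y^N_{n+1})\longrightarrow0
 \qquad(N\to\infty)
\]
for each $n$. By Lemma~\ref{lem:optimal}(a), $y_n^N$ is bounded in $N$.
A diagonal subsequence converges at every site. The limit
satisfies~\eqref{eq:EL}, and the closed condition~\eqref{eq:optimal}
passes to the limit.
\end{proof}

\subsection{Pinning by a small potential}

Fix an integer $L\geq1$. A \emph{segment} is a tuple
$x=(x_0,\dots,x_{3L-1})$ of points of $\R^d$. Its \emph{speed} is
$\max_n|x_n-x_{n-1}|$, and its action is
\[
 A_T(x)=\sum_{n=1}^{3L-1}T(x_{n-1},x_n).
\]
We write $\|x\|=\max_n|x_n|_\infty$ and $|x|_2^2=\sum_n|x_n|^2$.
A \emph{variation} is a segment that vanishes at its two end sites.
The segment $x$ is \emph{$\kappa$-stable} for $T$ if every variation
$\xi$ satisfies
\[
 |DA_T(x)\xi|\leq\kappa|\xi|_2,\qquad
 D^2A_T(x)(\xi,\xi)\geq-\kappa|\xi|_2^2.
\]

\begin{definition}\label{def:pinned}
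Let $\rho,\kappa>0$. We say that $T$ is \emph{pinned up to speed $R$ with
constants $(L,\rho,\kappa)$} if there is no continuous path $x(t)$,
$t_0\leq t\leq t_1$, of $\kappa$-stable segments of speed at most $R$ with
\begin{equation}\label{eq:sliding}
 \max_{L\leq n<2L}|x_n(t_1)-x_n(t_0)|_\infty\geq\rho,\qquad
 \max_t\|x(t)-x(t_0)\|\leq10\rho.
\end{equation}
\end{definition}

The property persists when $\kappa$ or $R$ is decreased. It is also open
under $C^2$ changes of the potential. Indeed, if $\|E\|_{C^2}$ is small
enough, every $\kappa/2$-stable segment for $T(x,y)-E(x)$ is
$\kappa$-stable for $T$.

\begin{lemma}\label{lem:pinning}
Let $0\leq\alpha<1/2$ and $0<R\leq\infty$. Let $S$ be a generating
function that is $\alpha$-regular on $\Delta_R$ and has bounded Hessian
there. For every $\varepsilon>0$ there is $W\in C^\infty(\T^d)$ with
$\|W\|_{C^{2,\alpha}}<\varepsilon$ such that $T(x,y)=S(x,y)+W(x)$ is
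pinned up to speed $R$, with constants satisfying $\rho<\varepsilon$.
\end{lemma}

\begin{proof}
Let $M$ bound $\|D^2S\|$ on the convex set $\Delta_R$. We shall fix
$B\geq1$ in terms of $d$ and $M$, and then take $L$ large.

\smallskip
\noindent\emph{Step 1. The period.}
Define the error of the trapezoidal rule by
\[
 \beta(t)=\sup_{\substack{z,z'\in\Delta_R\\|z-z'|\leq t}}
 \left\|\int_0^1D^2S\bigl(z+u(z'-z)\bigr)\,du
 -\frac{D^2S(z)+D^2S(z')}2\right\|.
\]
Uniform continuity gives $\beta(t)\to0$ as $t\to0$.
If $D^2S\in C_b^\gamma$, then $\beta(t)=O(t^\gamma)$. For $\gamma>1$ this
holds because the rule is exact on affine functions.
Choose $\ell\leq1/L$ with $1/\ell$ a positive integer and
\begin{equation}\label{eq:period}
 \beta\bigl(30\sqrt d\,\ell\bigr)\leq L^{-2}.
\end{equation}
If $\alpha>0$, we can do so with $1/\ell=O(L^{2/\gamma})$.

\smallskip
\noindent\emph{Step 2. The potential.}
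Fix $\varphi\in C_c^\infty((-1/2,1/2))$ with $\varphi\geq0$,
$\int\varphi=1$ and $\varphi(0)\geq1$. Put
\[
 b=\frac1{L^2},\qquad h=\frac BL,\qquad \sigma=\frac\ell{BL}.
\]
Since $h\sigma=b\ell$, there is a smooth $\ell$-periodic function $w$ with
$w(0)=0$ and
\[
 w''(u)=b-h\sum_{k\in\Z}\varphi\Bigl(\frac{u-k\ell}\sigma\Bigr).
\]
The function $w'$ has a zero in each period. Hence
\begin{equation}\label{eq:w}
 w''\leq b,\qquad w''\leq b-h\ \text{ on }\ell\Z,\qquad |w'|\leq b\ell.
\end{equation}
Let $W(x)$ be the sum of the values of $w$ at the $d$ coordinates of $x$.
We have $\|w''\|_\infty=O(h)$ and $\|w'''\|_\infty=O(h/\sigma)$.
For fixed $B$, it follows that $\|W\|_{C^2}=O(1/L)$. If $\alpha>0$,
interpolation gives
\begin{equation}\label{eq:norm}
 \|W\|_{C^{2,\alpha}}=O(h\sigma^{-\alpha})
 =O\bigl(L^{\alpha-1}\ell^{-\alpha}\bigr)
 =O\bigl(L^{\alpha(\gamma+2)/\gamma-1}\bigr).
\end{equation}
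In both cases the norm tends to zero as $L\to\infty$.

\smallskip
\noindent\emph{Step 3. A lower bound for the second variation.}
Set $\rho=2\ell$ and $\kappa=b\ell$, and suppose that a path as in
Definition~\ref{def:pinned} exists. At some site $m\in[L,2L)$, some
coordinate $i$ changes by at least $2\ell$. It therefore passes through a
point of $\ell\Z$ at distance at least $\ell$ from its initial value.
Let $y$ be the segment at that moment, and put $x=x(t_0)$ and $X=y-x$. Then
\[
 (y_m)_i\in\ell\Z,\qquad |(X_m)_i|\geq\ell,\qquad
 |X_n|\leq20\sqrt d\,\ell\quad\text{for all }n.
\]
Define
\[
 \chi_n=\max\{0,1-|n-m|/L\},\qquad Y_n=\chi_nX_n.
\]
In the rest of the proof, $C$ depends only on $d$ and $M$.
The segment $Y$ is a variation, and $|Y|_2^2\leq CL\ell^2$.
By~\eqref{eq:w}, the potential contributes at most $b|Y|_2^2$ to
$D^2A_T(x)(Y,Y)$, and at most $b|Y|_2^2-h\ell^2$ to $D^2A_T(y)(Y,Y)$.
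Since $x$ and $y$ are $\kappa$-stable,
\begin{equation}\label{eq:lower}
 D^2A_S(x)(Y,Y)+D^2A_S(y)(Y,Y)
 \geq h\ell^2-2(b+\kappa)|Y|_2^2\geq(B-C)\frac{\ell^2}L.
\end{equation}

\smallskip
\noindent\emph{Step 4. An upper bound.}
Let $H=\int_0^1D^2A_S(x+uX)\,du$. This matrix is symmetric and block
tridiagonal, and $HX=DA_S(y)-DA_S(x)$. At a site $n$ other than the two
ends, stability and~\eqref{eq:w} give
\[
 |(HX)_n|\leq2\kappa+2\sqrt d\,b\ell\leq C\ell/L^2.
\]
The symmetry of $H$ yields the identity
\[
 \langle HY,Y\rangle=\sum_n\chi_n^2\,X_n\cdot(HX)_n
 -\sum_n(\chi_n-\chi_{n-1})^2\,X_{n-1}\cdot H_{n-1,n}X_n.
\]
Each sum has at most $3L$ terms, each of size at most $C\ell^2/L^2$.
Thus $\langle HY,Y\rangle\leq C\ell^2/L$.
Now apply~\eqref{eq:period} to each summand of $A_S$. We obtain
\[
 D^2A_S(x)(Y,Y)+D^2A_S(y)(Y,Y)
 \leq2\langle HY,Y\rangle+4L^{-2}|Y|_2^2\leq C\frac{\ell^2}L.
\]
This contradicts~\eqref{eq:lower} once $B$ is large in terms of $d$ and
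$M$. Fix such a $B$, and take $L$ so large that $\rho<\varepsilon$ and
$\|W\|_{C^{2,\alpha}}<\varepsilon$.
\end{proof}

\subsection{Defects, friction and the number of steps}

Fix a sequence $(c_n)$, an integer $L\geq1$, and numbers $\rho,s,\eta>0$.
For $q\in\Z$, define the \emph{block} and the \emph{window}
\[
 I_q=\{qL,\dots,qL+L-1\},\qquad J_q=I_{q-1}\cup I_q\cup I_{q+1}.
\]
Every site lies in three windows. We regard the restriction of a
configuration to $J_q$ as a segment, and write
$\|x\|_I=\max_{n\in I}|x_n|_\infty$. Put
\[
 \cA^q(x)=\sum_{n:\ n-1,n\in J_q}T_{c_n}(x_{n-1},x_n),\qquad
 \phi_q(x)=\max_\xi\bigl(\cA^q(x)-\cA^q(x+\xi)\bigr),
\]
where $\xi$ runs over the variations on $J_q$ with $\|\xi\|\leq s$,
extended by zero. We call $\phi_q$ the \emph{defect}.
If $x\in\cX_N$ and $J_q\subset[-N,N]$, we may replace $\cA^q$ by $\cA_N$
in its definition.

Let $\Gamma:[0,1]\to\cX_N$ be a continuous piecewise linear path. Its
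\emph{friction} in $J_q$ is
\[
 \cF_q(\Gamma)=\int_{\{t:\ \phi_q(\Gamma(t))\geq\eta\}}
 \|\Gamma'(t)\|_{J_q}\,dt.
\]
A \emph{step} of the block $I_q$ is an interval $[t_0,t_1]$ with
$\|\Gamma(t_1)-\Gamma(t_0)\|_{I_q}\geq\rho$. Let $\nu_q(\Gamma)$ be the
largest number of steps with disjoint interiors. It is finite, and it
vanishes if $I_q$ misses $[-N,N]$.
If $\|\Gamma(t_1)-\Gamma(t_0)\|_{I_q}\geq k\rho$, then $[t_0,t_1]$
contains $k$ steps with disjoint interiors. To see this, cut at the first
times when the distance from $\Gamma(t_0)$ equals $\rho,2\rho,\dots,k\rho$.
In particular,
\begin{equation}\label{eq:displacement}
 \|\Gamma(1)-\Gamma(0)\|_{I_q}\leq\rho\bigl(\nu_q(\Gamma)+1\bigr).
\end{equation}

\begin{lemma}\label{lem:count}
Let $T$ be pinned up to speed $R$ with constants $(L,\rho,\kappa)$, let
$0<s\leq1$, and let $\cC\subset\R^d$. Assume one of the following:
\begin{enumerate}
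\item[(U)] $R=\infty$, and $D^2T$ is bounded and uniformly continuous;
\item[(B)] $R<\infty$, $\cC$ is bounded, and all $c$-optimal pairs with
$c\in\cC$ lie in $\Delta_R$.
\end{enumerate}
Then there are $\Lambda,\eta,\tau>0$, independent of $(c_n)$, $q$ and $N$,
with the following property. If $c_n\in\cC$ for all $n\in J_q$, then
\begin{equation}\label{eq:lip}
 |\phi_q(x)-\phi_q(x')|\leq\Lambda\|x-x'\|_{J_q}
\end{equation}
for all configurations $x,x'$, and every path $\Gamma$ as above satisfies
\begin{equation}\label{eq:count}
 \nu_q\leq\frac{\cF_q}\tau+\frac{\nu_{q-1}+\nu_q+\nu_{q+1}}{10}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $2\kappa<\lambda$.

\smallskip
\noindent\emph{Step 1. The Lipschitz bound.}
The function $T_c(x,y)-c\cdot(y-x)$ is locally a minimum of finitely many
$C^1$ functions. The gradient of one that attains the minimum is
$(D_1T+c,D_2T-c)$, evaluated at a $c$-optimal pair. This is bounded
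uniformly in $c\in\cC$, by Lemma~\ref{lem:optimal}(b) in case (U) and by
periodicity in case (B). Hence $\cA^q$ is the sum of a uniformly Lipschitz
function and a linear function. The linear part contributes to
$\cA^q(x)-\cA^q(x+\xi)$ a term independent of $x$. This
proves~\eqref{eq:lip}.

\smallskip
\noindent\emph{Step 2. Small defect implies stability.}
Suppose that $\phi_q(x)\leq2\eta$, and let $y$ be the restriction to $J_q$
of any optimal lift of $x$. Its speed is at most $R$.
If $\xi$ is a variation with $|\xi|_2=1$ and $0<u\leq s$,
then~\eqref{eq:support} gives
\[
 A_T(y\pm u\xi)-A_T(y)\geq-2\eta.
\]
In both cases $D^2T$ is bounded and uniformly continuous on
$\Delta_{R+2}$. By Taylor's formula,
\[
 |DA_T(y)\xi|\leq\frac{2\eta}u+Cu,\qquad
 D^2A_T(y)(\xi,\xi)\geq-\frac{4\eta}{u^2}-\omega(u),
\]
where $C$ and $\omega$ depend only on $T$ and $R$, and $\omega(u)\to0$ as
$u\to0$. Choose first $u$ and then $\eta$ so small that these inequalities
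make $y$ $\kappa$-stable.

For such $x$, the minimizing $k$ is unique in each term
$T_{c_n}(x_{n-1},x_n)$ of $\cA^q$. Otherwise there are two optimal lifts
that differ by a nonzero integer translation of all sites from $n$ on.
By~\eqref{eq:monotone} and periodicity, their gradients of $A_T$ differ by
at least $\lambda$ at each of the sites $n-1$ and $n$. One of these sites
is not an end of $J_q$. This contradicts $2\kappa<\lambda$.

Consequently the minimizing integer vectors are locally constant on
$\{\phi_q\leq2\eta\}$. Any continuous path in this set becomes, after
adding a fixed integer vector at each site of $J_q$, a path of
$\kappa$-stable segments of speed at most $R$.

\smallskip
\noindent\emph{Step 3. Counting.}
Put $\tau=\min\{\rho,\eta/\Lambda\}$. Take $\nu_q$ steps of $I_q$ with
disjoint interiors. At most $\cF_q/\tau$ of them carry friction at least
$\tau$ in $J_q$. Let $[t_0,t_1]$ be one of the others.

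On this interval the length of $\Gamma$ in $\|\cdot\|_{J_q}$ is at least
$\rho\geq\tau$. Hence $\phi_q<\eta$ at some time in it.
Every other time is joined to a time with $\phi_q\leq\eta$ by an arc of
length less than $\tau$. By~\eqref{eq:lip}, $\phi_q\leq2\eta$ on all of
$[t_0,t_1]$. Step~2 and pinning now give $t\in[t_0,t_1]$ with
$\|\Gamma(t)-\Gamma(t_0)\|_{J_q}>10\rho$. So $[t_0,t_1]$ contains ten
steps, with disjoint interiors, of one of the three blocks of $J_q$.
The number of such intervals is therefore at most
$(\nu_{q-1}+\nu_q+\nu_{q+1})/10$.
\end{proof}

\section{Slow momentum paths and linear escape}\label{sec:linear}

Here a single application of Lemma~\ref{lem:count} covers all momenta.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\noindent\emph{Step 1. The potential and the constants.}
We first check that $D^2S$ is bounded. For fixed $v$, the maps
$x\mapsto D_iS(x,x+v)$ are periodic. So the averages over $x\in[0,1]^d$ of
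$D_{11}S$ and $D_{22}S$ at $(x,x+v)$ equal those of $-D_{12}S$ and
$-D_{21}S$. By~\eqref{eq:twist} and~\eqref{eq:upper}, these symmetric
matrices lie between $\lambda I$ and $KI$. Uniform continuity bounds the
distance from $D^2S$ to its average, uniformly in $v$.

We may assume that $\varepsilon\leq1$. Lemma~\ref{lem:pinning}, applied
to $S_U$ with $R=\infty$, gives $W$. Put $V=U-W$ and $T=S_V$.
Then $T$ is pinned at all speeds, with $\rho\leq1$.
Apply case (U) of Lemma~\ref{lem:count} with $\cC=\R^d$ and $s=1$, and set
\[
 \theta=\frac\eta{20},\qquad \delta=\frac\eta{24L},\qquad
 r=\frac{\theta\tau}{4\sqrt d\,L}.
\]
Let $E$ and $(c_n)$ be as in the theorem. The action $\cA_N$, the defects
and the friction refer to $T$, and do not involve $E$.

\smallskip
\noindent\emph{Step 2. The friction distance.}
For $x\in\cX_N$, let
\[
 G(x)=\inf_\Gamma\sum_{q\in\Z}\cF_q(\Gamma),
\]
where $\Gamma$ runs over the piecewise linear paths in $\cX_N$ from $0$ to
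$x$. The difference $G(x+\xi)-G(x)$ is at most the total friction of the
straight path from $x$ to $x+\xi$. In particular, $G$ is Lipschitz.
Summing~\eqref{eq:count} over $q$ gives
$\sum_q\nu_q\leq2\tau^{-1}\sum_q\cF_q$.
With~\eqref{eq:displacement}, this yields
\begin{equation}\label{eq:coercive}
 \sum_n|x_n|\leq\frac{2\sqrt d\,L}\tau\,G(x)+C_N.
\end{equation}
Consider the continuous function
\[
 \Psi(x)=\cA_N(x)-\sum_{|n|\leq N}E(x_n)+\theta G(x).
\]
By~\eqref{eq:work}, \eqref{eq:coercive} and the choice of $r$, we have
$\Psi\geq\theta G/2-C_N$. By~\eqref{eq:coercive} again, $\Psi$ is coercive.
Let $x^N$ be a minimizer.

\smallskip
\noindent\emph{Step 3. The friction vanishes near the minimizer.}
Let $J_q\subset[-N,N]$, and let $\xi$ be a variation on $J_q$ with
$\|\xi\|\leq1$. Five windows meet $J_q$, so $G(x^N+\xi)\leq G(x^N)+5$.
The sum involving $E$ changes by at most $6L\delta$. Since $x^N$ minimizes
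$\Psi$,
\[
 \phi_q(x^N)\leq5\theta+6L\delta=\frac\eta2.
\]
If $|n|\leq N-3L$, this applies to the three windows containing $n$.
A small displacement of $x_n^N$ keeps their defects below $\eta$.
It has no friction, so it does not increase $G$. It therefore does not
decrease $\cA_N(x)-\sum_{|k|\leq N}E(x_k)$.

Up to a constant, this last function is the action $\cA_N$ of the
generating function $S_{V+E}$. By Lemma~\ref{lem:limit}, some orbit of
$F_{V+E}$ follows $(c_n)$. Since $D_{22}S_{V+E}=D_{22}S\leq KI$,
Lemma~\ref{lem:optimal}(b) gives~\eqref{eq:tube}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
For each $U$ and $\varepsilon$, take the $C^0$ ball of radius $\delta$
around $V$ in $C^\infty(\T^d)$, with $V$ and $\delta$ as in
Theorem~\ref{thm:linear}. Together these balls form a
$C^{2,\alpha}$-open dense set. On each of them, apply the theorem with
$c_n=np^*$ and $|p^*|\leq r$.
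\end{proof}

\begin{remark}
The restriction $\alpha<1/2$ comes only from~\eqref{eq:period}.
For $S=\frac12|y-x|^2$ and $U=0$ we have $\beta=0$, and the proof works
with $\ell=1/2$ for every $L$. By~\eqref{eq:norm}, $V$ can then be taken
small in $C^{2,\alpha}$ for any $\alpha<1$. This agrees with Herman's
exponent for the integrable map of the annulus.
\end{remark}

\section{Escape without uniformity at infinity}\label{sec:escape}

Now the pinning constants deteriorate as the momentum grows. We use one
friction term for each range of momenta, with rapidly decreasing weights.

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
For $m\geq1$, let $\mathcal O_m$ be the set of $V\in\cP_\alpha$ such that
$S_V$ is pinned up to speed $m$ with constants satisfying $\rho\leq1/m$.
It is open by the observation after Definition~\ref{def:pinned}.
It is dense by Lemma~\ref{lem:pinning}, applied to $S_U$ with $U$ smooth.
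Fix $V$ in the dense $G_\delta$ set $\bigcap_m\mathcal O_m$, and put
$T=S_V$. We shall find a nonincreasing function $r:[0,\infty)\to(0,1]$
such that every sequence with
\begin{equation}\label{eq:slow}
 |c_{n+1}-c_n|\leq r(|c_n|)\qquad(n\in\Z)
\end{equation}
is followed by an orbit.

This suffices. Assertion (b) then follows from
Lemma~\ref{lem:optimal}(b). For (a), put $t_0=0$,
$t_{n+1}=t_n+r(t_n+1)$ and $c_n=t_{|n|}e_1$. Then~\eqref{eq:slow} holds and
$|c_n|\to\infty$ as $n\to\pm\infty$. By Lemma~\ref{lem:optimal}(a), an
orbit following $(c_n)$ has $|p_n|\to\infty$.

\smallskip
\noindent\emph{Step 1. The constants.}
For $j\geq1$, let $\cC_j=\{c:|c|<2j+2\}$. By Lemma~\ref{lem:optimal}(a)
and the choice of $V$, case (B) of Lemma~\ref{lem:count} applies to
$\cC_j$ with some pinning constants $(L_j,\rho_j,\kappa_j)$. We can arrange
that $1\geq\rho_1\geq\rho_2\geq\cdots$. Inductively, choose
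$0<s_j\leq1$ with
\begin{equation}\label{eq:s}
 \Lambda_is_j<\eta_i/2\qquad(i<j),
\end{equation}
and let $\Lambda_j,\eta_j,\tau_j$ be given by that lemma with $s=s_j$.
Blocks, windows, defects, frictions and step numbers formed with these
constants are said to have \emph{level} $j$. They carry a superscript $j$.

Next choose positive numbers $\theta_j$, and define $\mu_j$, by
\[
 \theta_j\leq\frac{\eta_j}{36L_j},\qquad
 \theta_{j+1}\leq\frac{\theta_j}2,\qquad
 \mu_j=\frac{\theta_j\tau_j}4.
\]
Then choose integers $m_j\geq1$, and finally numbers
$1\geq r_1\geq r_2\geq\cdots>0$, such that
\begin{equation}\label{eq:choices}
 2^{1-m_j}L_{j+1}\mu_j\leq\mu_{j+1},\qquad
 r_j\leq\frac{\mu_j}{2\sqrt d\,L_j},\qquad
 r_{j+1}\leq\frac1{(m_j+1)L_j}.
\end{equation}
Set $r(t)=r_j$ for $2j-2\leq t<2j$.

Let $(c_n)$ satisfy~\eqref{eq:slow}, and put $Z_j=\{n:|c_n|<2j\}$. Then
\begin{equation}\label{eq:buffer}
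 \operatorname{dist}(n,Z_j)\leq(m_j+1)L_j
 \quad\Longrightarrow\quad n\in Z_{j+1}.
\end{equation}
Indeed, consider the increments of $c$ between $n$ and a nearest site of
$Z_j$. All but at most one start outside $Z_j$, and these add up to at
most $(m_j+1)L_jr_{j+1}\leq1$. The remaining one has norm at most $1$.

Call a window of level $j$ \emph{active} if it lies in $Z_{j+1}$.
On such a window $c_n\in\cC_j$, so~\eqref{eq:lip} and~\eqref{eq:count}
hold. For a piecewise linear path $\Gamma$ in $\cX_N$, put
\[
 \cF^j=\sum_{q:\ J^j_q\text{ active}}\cF^j_q(\Gamma),\qquad
 \cF=\sum_{j\geq1}\theta_j\cF^j.
\]
Let $G(x)$ be the infimum of $\cF$ over such paths from $0$ to $x$.
The straight path from $x$ to $x+\xi$ satisfies
\begin{equation}\label{eq:straight}
 \cF^j\leq3\sum_n|\xi_n|_\infty\qquad(j\geq1).
\end{equation}
As $\sum_j\theta_j<\infty$, the function $G$ is finite and Lipschitz.

\smallskip
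\noindent\emph{Step 2. Coercivity.}
Fix a path $\Gamma$ in $\cX_N$ from $0$ to $x$. Let $Q_j$ be the set of
$q$ such that $I^j_q$ meets $Z_j$, and put $P_j=\sum_{q\in Q_j}\nu^j_q$.
We claim that
\begin{equation}\label{eq:recursion}
 2\mu_jP_j\leq\theta_j\cF^j+\mu_{j+1}P_{j+1},
\end{equation}
and that the last term can be omitted if $[-N,N]\cap\Z\subset Z_j$.

We may assume that $Z_j$ is nonempty. Let $a_q=\operatorname{dist}(q,Q_j)$
and
\[
 \Sigma=\sum_{a_q<m_j}2^{-a_q}\nu^j_q,\qquad
 \Sigma'=2^{-m_j}\sum_{a_q=m_j}\nu^j_q.
\]
By~\eqref{eq:buffer}, the blocks with $a_q\leq m_j$ lie in $Z_{j+1}$.
So the windows with $a_q<m_j$ are active. Multiply~\eqref{eq:count} by
$2^{-a_q}$ and sum over these $q$. Neighboring weights differ by a factor
of at most two, so
\[
 \Sigma\leq\frac{\cF^j}{\tau_j}+\frac{2+1+2}{10}(\Sigma+\Sigma').
\]
Hence $P_j\leq\Sigma\leq2\cF^j/\tau_j+\Sigma'$.

During a step of $I^j_q$, some site $n\in I^j_q$ moves by at least
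$\rho_j\geq\rho_{j+1}$. The same interval is then a step of the block of
level $j+1$ containing $n$. Thus $\nu^j_q$ is at most the sum, over
$n\in I^j_q$, of the step numbers of those blocks. The blocks with
$a_q=m_j$ are disjoint and lie in $Z_{j+1}$, so
\[
 \Sigma'\leq2^{-m_j}L_{j+1}P_{j+1}.
\]
Now~\eqref{eq:recursion} follows from~\eqref{eq:choices}. If $Z_j$
contains all sites of $[-N,N]$, the blocks with $a_q=m_j$ do not move, and
$\Sigma'=0$. This proves the claim.

Choose $j_N$ such that $Z_{j_N}$ contains all sites of $[-N,N]$.
Summing~\eqref{eq:recursion} over $j\leq j_N$ gives
\[
 \sum_{j\leq j_N}\mu_jP_j\leq\cF.
\]
By~\eqref{eq:displacement},
$\sum_{n\in Z_j}|x_n|\leq\sqrt d\,(L_jP_j+2N+1)$.
Also, $|c_{n+1}-c_n|\leq r_j$ if $j$ is the first index with $n\in Z_j$.
Using~\eqref{eq:choices} and taking the infimum over $\Gamma$, we obtain
\[
 \sum_n|c_{n+1}-c_n|\,|x_n|\leq\frac12G(x)+C_N,\qquad
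 \sum_n|x_n|\leq C_N\bigl(1+G(x)\bigr).
\]
By~\eqref{eq:work}, $\cA_N+G$ is coercive. Let $x^N$ be a minimizer.

\smallskip
\noindent\emph{Step 3. Removing the friction level by level.}
Put $N_j=N-3(L_1+\dots+L_{j-1})$. We show by induction on $j$ that
\begin{equation}\label{eq:nodefect}
 \phi^j_q(x^N)\leq\eta_j/2
 \quad\text{for every active window }J^j_q\subset[-N_j,N_j].
\end{equation}
Let $\xi$ be a variation on such a window with $\|\xi\|\leq s_j$, and
consider the straight path from $x^N$ to $x^N+\xi$.
An active window of level $i<j$ that meets $J^j_q$ lies in $[-N_i,N_i]$.
By the induction hypothesis, \eqref{eq:lip} and~\eqref{eq:s}, its defect
stays below $\eta_i$ along the path. So the levels $i<j$ contribute no
friction. By~\eqref{eq:straight},
\[
 G(x^N+\xi)-G(x^N)\leq9L_j\sum_{i\geq j}\theta_i
 \leq18L_j\theta_j\leq\eta_j/2.
\]
Since $x^N$ minimizes $\cA_N+G$, this proves~\eqref{eq:nodefect}.

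Finally, fix $n$ and $j$, and let $N$ be so large that $|n|\leq N_{j+1}$.
Then~\eqref{eq:nodefect} covers all active windows of level at most $j$
that contain $n$. If $\xi$ is supported at $n$ and small enough, only the
levels above $j$ contribute friction. Hence
\[
 \cA_N(x^N+\xi)\geq\cA_N(x^N)-3\theta_j|\xi_n|.
\]
Since $\theta_j\to0$, Lemma~\ref{lem:limit} gives an orbit that follows
$(c_n)$.
\end{proof}

\section{An obstruction in the H\"older topologies}\label{sec:sharp}

We use the construction of~\cite[Section~5]{Du}, which places a dense
list of potentials on distant shells. Our only change is to take the list
from a set with equicontinuous Hessians.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $U\in C^\infty(\T^d)$, let
\[
 \|U\|_*=\|U\|_{C^2}
 +\sup_{x\neq y}\|D^2U(x)-D^2U(y)\|\log\bigl(2+|x-y|^{-1}\bigr).
\]
For each $0<\alpha<1$ we have $\|U\|_*\leq C_\alpha\|U\|_{C^{2,\alpha}}$.
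It is therefore enough to exclude nonzero drift on
$\mathcal B=\{U\in C^\infty(\T^d):\|U\|_*\leq\varepsilon_0\}$, for one
$\varepsilon_0>0$.

Let $(U_k)_{k\geq1}$ list a countable $C^1$-dense subset of $\mathcal B$,
with each element repeated infinitely often. Take a smooth function
$\psi$ with support in $\{1/2<|v|<3\}$ and equal to $1$ on
$\{1\leq|v|\leq2\}$. Put $\psi_k(v)=\psi(6^{-k}v)$ and
\[
 S(x,y)=\frac12|y-x|^2+\sum_{k\geq1}\psi_k(y-x)U_k(x).
\]
The terms of the series have disjoint, locally finite supports. Their
Hessians are bounded by $C\varepsilon_0$, with $C$ depending only on $d$
and $\psi$, and they have a common modulus of continuity. Hence $D^2S$ is
bounded and uniformly continuous. For small $\varepsilon_0$, \eqref{eq:twist}
holds with $\lambda=1/2$.

Let $V\in\mathcal B$. Along a lifted orbit of $F_V$, with
$v_n=x_{n+1}-x_n$,
\[
 p_{n+1}=v_n+\sum_kU_k(x_n)D\psi_k(v_n),\qquad
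 p_{n+1}-p_n=\sum_k\psi_k(v_n)DU_k(x_n)-DV(x_n).
\]
Suppose that $p_n=np^*+O(1)$ with $p^*\neq0$. The first equation gives
$v_n=np^*+O(1)$. So $\psi_k(v_n)=1$ on an interval of times whose length
tends to infinity with $k$. There are arbitrarily large $k$ with
$\|DU_k-DV\|_\infty\leq|p^*|/2$. For these, the second equation gives
$|p_{n+1}-p_n|\leq|p^*|/2$ on the whole interval. This is incompatible
with $p_n=np^*+O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC}
M.-C. Arnaud, C. Bonatti and S. Crovisier,
\emph{Dynamiques symplectiques g\'en\'eriques},
Ergodic Theory Dynam. Systems \textbf{25} (2005), 1401--1436.

\bibitem{Bernard}
P. Bernard,
\emph{The dynamics of pseudographs in convex Hamiltonian systems},
J. Amer. Math. Soc. \textbf{21} (2008), 615--669.

\bibitem{Du}
J. Du,
\emph{Generic linear momentum escape for twist maps},
arXiv:2611.00254 (2026).

\bibitem{DST}
J. Du, X. Su and P. Thieullen,
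\emph{$C^2$-generic periodicity and hyperbolicity of Aubry sets},
arXiv:2612.20702 (2026).

\bibitem{Ekeland}
I. Ekeland,
\emph{On the variational principle},
J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Gulkanov}
A. Gulkanov,
\emph{The Arnold diffusion conjecture for generic analytic Hamiltonian
systems with three or more degrees of freedom},
arXiv:2612.36634 (2026).

\bibitem{Herman83}
M. R. Herman,
\emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau,
Vol.~1}, Ast\'erisque \textbf{103--104} (1983).

\bibitem{Herman86}
M. R. Herman,
\emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau,
Vol.~2}, Ast\'erisque \textbf{144} (1986).

\bibitem{KZ}
V. Kaloshin and K. Zhang,
\emph{Arnold diffusion for smooth systems of two and a half degrees of
freedom}, Annals of Mathematics Studies 208, Princeton University Press,
2020.

\bibitem{Kato}
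H. Kato,
\emph{Continuum-wise expansive homeomorphisms},
Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem{MMS}
R. S. MacKay, J. D. Meiss and J. Stark,
\emph{Converse KAM theory for symplectic twist maps},
Nonlinearity \textbf{2} (1989), 555--570.

\bibitem{Mather84}
J. N. Mather,
\emph{Non-existence of invariant circles},
Ergodic Theory Dynam. Systems \textbf{4} (1984), 301--309.

\bibitem{Mather91}
J. N. Mather,
\emph{Variational construction of orbits of twist diffeomorphisms},
J. Amer. Math. Soc. \textbf{4} (1991), 207--263.

\bibitem{Mather93}
J. N. Mather,
\emph{Variational construction of connecting orbits},
Ann. Inst. Fourier (Grenoble) \textbf{43} (1993), 1349--1386.

\bibitem{Takens}
F. Takens,
\emph{A $C^1$ counterexample to Moser's twist theorem},
Indag. Math. \textbf{33} (1971), 378--386.

\bibitem{Wang}
L. Wang,
\emph{Total destruction of Lagrangian tori},
arXiv:1403.0987 (2014).

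\end{thebibliography}
\end{document}
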